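\documentclass{amsart}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\m}{\mathbf{m}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cP}{\mathcal{P}}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Sol}{Sol}

\begin{document}
\title[Shift Operators for Rigid Fuchsian Equations]{Shift Operators for Rigid Fuchsian Equations and a Conjecture of Oshima}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{34M35, 33C70, 16G20}
\keywords{Rigid Fuchsian equations, shift operators, multiplicative preprojective algebra}

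\begin{abstract}
The composition of two opposite shift operators of a rigid Fuchsian equation is a polynomial $c_\m(\epsilon;\lambda)$ in the characteristic exponents. Oshima conjectured that none of its linear factors is invariant under the shift, and asked whether it is square free. We prove that both statements hold for the simply reducible spectral types and that both fail for every other rigid spectral type. We also give a product formula for $c_\m(\epsilon;\lambda)$ for all rigid spectral types. It is exact for all shifts outside finitely many hyperplanes, and exact up to a divisor of an explicit polynomial for the remaining shifts.
\end{abstract}

\maketitle

\section{Introduction}
The contiguity relations of Gauss provide differential operators that raise or lower a parameter of ${}_2F_1(a,b;c;x)$. Raising $a$ and lowering it again multiplies every solution of the hypergeometric equation by $a(c-a-1)$. Scalars of this kind underlie the factorisation method of \cite{IH51}. Their zeros are the parameters at which the shift cannot be undone.

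Katz showed in \cite{Kat96} that every irreducible rigid local system on the punctured sphere arises from one of rank one by twists and middle convolutions. In \cite{Osh12}, Oshima attached to each rigid spectral type $\m$ a scalar operator $P(\lambda)$ that depends polynomially on the exponents $\lambda$. He proved that it is irreducible exactly when the affine functions $\ell_\lambda(\beta)$ avoid $\Z$, where $\beta$ runs over a finite set $\Delta(\m)$ of real roots of a Kac--Moody root system. He also constructed a shift operator for every integral shift $\epsilon$ of the exponents. The composition of the operators for $\epsilon$ and $-\epsilon$ is a product $c_\m(\epsilon;\lambda)$ of linear functions, and \cite[Section~13]{Osh12} gives criteria for some of them to occur. The reducible cases are studied further in \cite{Osh17}. For several equations with accessory parameters, such compositions have been computed under the name \emph{S-values} in \cite{HOSY21,HOSY23}.

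Among the problems that close \cite{Osh12} are the computation of $c_\m(\epsilon;\lambda)$ and the question whether it is square free. In addition, \cite[Conjecture~13.12(i)]{Osh12} predicts that a linear function which is unchanged by $\epsilon$ is never a factor. We are not aware of a later answer to either question.

In this article we decide the conjecture and the question of square-freeness for every rigid $\m$. Let $\alpha$ be the root that corresponds to $\m$. Each of the two statements holds for all $\epsilon$ if and only if $(\beta|\alpha)=1$ for all $\beta\in\Delta(\m)$. These are Oshima's \emph{simply reducible} types. By his classification, which we do not use, they are the types in Simpson's list \cite{Sim91} together with $21111,222,33$. For all other types the polynomial
\begin{equation}\label{eq-D}
 D(\lambda):=\prod_{\beta\in\Delta(\m)}\ \prod_{s=1}^{(\beta|\alpha)-1}\bigl(\ell_\lambda(\beta)+s\bigr)
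\end{equation}
is not constant. Its zero set appears in \cite{Osh12} in a genericity condition for the uniqueness of $P(\lambda)$. We show that, whenever $D(\lambda)$ and $D(\lambda+\epsilon)$ are coprime,
\[
 c_\m(\epsilon;\lambda)=B(\epsilon;\lambda)\,D(\lambda)\,D(\lambda+\epsilon)
\]
up to a constant, with an explicit square-free polynomial $B$.

The order of $c_\m$ along a hyperplane is the distance between two lattices in the monodromy representation over a discrete valuation ring. After fixing notation, we therefore study in Section~\ref{sec-lattices} lattices for the multiplicative preprojective algebras of Crawley-Boevey and Shaw \cite{CBS06}. We single out those whose reductions satisfy a quadratic inequality, and show that this property survives reflections. The corresponding fact for linear stability conditions is known from \cite{Nak03,Yam08}. In Section~\ref{sec-solutions} we derive the inequality for the solutions of $P(\lambda)$. This rests on the Fuchs relation for a right factor, a classical tool that is also used in \cite{Osh12}.

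In Section~\ref{sec-mult} we compute the distances and obtain the product formula (Theorem~\ref{thm-formula}). Section~\ref{sec-parallel} treats shifts that preserve a hyperplane and proves the classification (Theorem~\ref{thm-class}). Section~\ref{sec-examples} contains a counterexample of order three and a family with unbounded multiplicities.

The computation of $c_\m$ remains incomplete in one respect. Along a common factor of $D(\lambda)$ and $D(\lambda+\epsilon)$ we obtain in general only upper and lower bounds for its order. This does not affect the classification.

\section{Setup}
Fix distinct points $c_0=\infty,c_1,\dots,c_p$ of the Riemann sphere. We write $z$ for the local coordinate $1/x$ or $x-c_j$. A \emph{spectral type} $\m$ consists of $p+1$ partitions $n=m_{j,1}+\dots+m_{j,n_j}$ with weakly decreasing positive parts.

Consider the star-shaped graph with centre $0$ and legs $[j,1],\dots,[j,n_j-1]$. Its root lattice is $Q=\bigoplus_v\Z e_v$, where $(e_v|e_w)$ equals $2$ for $v=w$, $-1$ for adjacent vertices, and $0$ otherwise. The simple reflections are denoted by $s_v$. For $\sigma=\sum\sigma_ve_v$ put $m_{j,\nu}(\sigma):=\sigma_{[j,\nu-1]}-\sigma_{[j,\nu]}$, where $\sigma_{[j,0]}=\sigma_0$ and $\sigma_{[j,n_j]}=0$. Then
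\begin{equation}\label{eq-form}
 (\sigma|\sigma)=\sum_{j,\nu}m_{j,\nu}(\sigma)^2-(p-1)\sigma_0^2,\qquad
 (\sigma|e_{[j,\nu]})=m_{j,\nu+1}(\sigma)-m_{j,\nu}(\sigma).
\end{equation}
Let $\alpha\in Q$ be given by $m_{j,\nu}(\alpha)=m_{j,\nu}$.

\begin{definition}
A \emph{descent} of $\alpha$ is a sequence of vertices $v_1,\dots,v_L$ such that the vectors $\alpha^0:=\alpha$ and $\alpha^t:=s_{v_t}\alpha^{t-1}$ satisfy $r_t:=(\alpha^{t-1}|e_{v_t})>0$ and $\alpha^L=e_0$. Its \emph{roots} are $s_{v_1}\cdots s_{v_{t-1}}e_{v_t}$ for $t=1,\dots,L$. The $t$-th root has pairing $r_t$ with $\alpha$.
\end{definition}

Throughout, $\m$ is \emph{rigid}. Katz's algorithm then yields a descent of $\alpha$, and $\Delta(\m)$ is the set of its roots.

\begin{definition}
A \emph{weight} is an additive map $\ell\colon Q\to\C$. We call $\sigma$ \emph{integral} if $\ell(\sigma)\in\Z$, and put
\[
 F_\ell(\sigma):=\ell(\sigma)+\tfrac12(\sigma|\sigma).
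\]
Exponents $\lambda=(\lambda_{j,\nu})$ define the weight $\ell_\lambda(\sigma):=\sum m_{j,\nu}(\sigma)\lambda_{j,\nu}-\sigma_0$. We always impose the Fuchs relation $\ell_\lambda(\alpha)=-1$, and $\C[\lambda]$ is the coordinate ring of this affine space. A \emph{shift} is a family of integers $\epsilon=(\epsilon_{j,\nu})$ such that $\epsilon(\sigma):=\sum m_{j,\nu}(\sigma)\epsilon_{j,\nu}$ vanishes at $\alpha$.
\end{definition}

Every additive map $Q\to\Z$ that vanishes at $\alpha$ comes from a shift. In \cite{Osh12}, $\ell_\lambda(\sigma)$ is written $(\Lambda(\lambda)|\sigma)$.

\begin{theorem}[\cite{Osh12}]\label{thm-oshima}\leavevmode
\begin{enumerate}
\item There is a Fuchsian operator $P(\lambda)$ of order $n$ with coefficients in $\C[\lambda][x]$ and leading coefficient $\prod_{j\ge1}(x-c_j)^n$ that has the following property. If no two of $\lambda_{j,1},\dots,\lambda_{j,n_j}$ differ by an integer, then near $c_j$ its solution space $\Sol(\lambda)$ is the direct sum of $m_{j,\nu}$-dimensional subspaces of $z^{\lambda_{j,\nu}}\C\{z\}$.
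\item The monodromy of $P(\lambda)$ is irreducible if and only if $\ell_\lambda(\beta)\notin\Z$ for all $\beta\in\Delta(\m)$.
\item For every shift $\epsilon$ there is an operator $R(\epsilon,\lambda)\in\C(x)[\partial_x]\otimes\C[\lambda]$ of order less than $n$ that maps $\Sol(\lambda)$ to $\Sol(\lambda+\epsilon)$ and is not divisible by any non-constant element of $\C[\lambda]$. It is unique up to a constant.
\item The composition $R(-\epsilon,\lambda+\epsilon)R(\epsilon,\lambda)$ acts on $\Sol(\lambda)$ as a non-zero polynomial $c_\m(\epsilon;\lambda)\in\C[\lambda]$.
\end{enumerate}
\end{theorem}

All formulae for $c_\m$ are meant up to a non-zero constant.

\begin{definition}
A \emph{wall} is a hyperplane $H$ on which $\ell_\lambda(\beta)$ is a constant integer for some $\beta\in\Delta(\m)$.
\begin{enumerate}
\item $H$ is \emph{crossed} by $\epsilon$ if, for some such $\beta$, one of the integers $-\ell_\lambda(\beta)$, $-\ell_{\lambda+\epsilon}(\beta)$ is at most $0$ and the other is at least $(\beta|\alpha)$.
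\item $H$ is \emph{resonant} if some $\lambda_{j,\nu'}-\lambda_{j,\nu}$ with $\nu<\nu'$ is a constant integer on $H$.
\end{enumerate}
Let $B(\epsilon;\lambda)$ be the product of linear equations of the finitely many non-resonant walls crossed by $\epsilon$, each wall taken once.
\end{definition}

A point of an affine space is \emph{general} if it avoids a suitable countable union of proper algebraic subsets.

\section{Lattices}\label{sec-lattices}
Let $\cO=\C\{u\}$ be the ring of convergent power series and $K$ its fraction field.

\subsection{General Facts}
Orient the edges of the graph, and add a reverse arrow $a^*$ to each arrow $a$. Let $q=(q_v)$ be a family of units of $\cO$. Whenever $q$ and a weight $\ell$ occur together, we assume that $q_v(0)=\exp(-2\pi i\,\ell(e_v))$.

\begin{definition}[\cite{CBS06}]
A \emph{$q$-module} $X$ consists of finite-dimensional $K$-spaces $X_v$ and linear maps $a,a^*$ along the arrows such that all $1+aa^*$ are invertible and
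\[
 \prod_{\mathrm{head}(a)=v}(1+aa^*)\prod_{\mathrm{tail}(a)=v}(1+a^*a)^{-1}=q_v,
\]
where the factors are rearranged in a fixed order of the edges. Its \emph{class} is $\dim X\in Q$. Modules over $\C$ are defined in the same way with $q(0)$.
\end{definition}

A \emph{lattice} $\cL$ in $X$ is a family of $\cO$-lattices $\cL_v\subset X_v$ that is stable under all $a$, $a^*$, $(1+aa^*)^{-1}$ and $(1+a^*a)^{-1}$. Its \emph{reduction} $\bar\cL=\cL/u\cL$ is a module over $\C$, and $\cL_0$ is its \emph{centre}. The substitution $(a,a^*)\mapsto(a^*,-(1+aa^*)^{-1}a)$ reverses an edge and preserves lattices, so the orientation is immaterial.

The \emph{distance} $d(\cL,\widetilde\cL)$ is the least $d$ such that $u^d\cL\subset u^k\widetilde\cL\subset\cL$ for some $k\in\Z$. It satisfies the triangle inequality. Lattices at distance $0$ are \emph{homothetic}. After scaling so that $\widetilde\cL\subset\cL$ and $\widetilde\cL\not\subset u\cL$, we obtain a non-zero homomorphism between the reductions. In particular, if one reduction is simple, all lattices are homothetic.

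\subsection{Reflections}
Fix a vertex $v$, and orient the edges $a_1,\dots,a_k$ at $v$ towards $v$. Let $X_\oplus$ be the direct sum of the spaces at their tails, and put
\[
 \iota:=(a_i^*)_i\colon X_v\to X_\oplus,\qquad
 \pi:=\bigl((1+a_1a_1^*)\cdots(1+a_{i-1}a_{i-1}^*)a_i\bigr)_i\colon X_\oplus\to X_v.
\]
The relation at $v$ reads $\pi\iota=q_v-1$. Let $U$ be the strictly upper triangular part of the block matrix $\Phi:=(a_i^*a_j)_{i,j}$. Then $(a_j)_j=\pi(1-U)$.

Suppose that $q_v\ne1$ in $K$, so that $X_\oplus=\im\iota\oplus\ker\pi$. The \emph{reflection} $X'$ of \cite{CBS06} agrees with $X$ away from $v$. It has $X'_v=\ker\pi$, with $\iota'$ the inclusion, and its remaining maps are given by
\begin{equation}\label{eq-reflection}
 1+\iota'\pi'=q_v^{-1}(1+\iota\pi),\qquad (a'_j)_j=\pi'(1-U).
\end{equation}
Thus $\ker\pi'=\im\iota$ and $1+\Phi'-U=q_v^{-1}(1+\Phi-U)$. Reflection is an equivalence from $q$-modules to $q'$-modules, where $q'_w=q_wq_v^{-(e_v|e_w)}$, and it acts on classes by $s_v$. We equip $X'$ with the weight $\ell\circ s_v$.

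A \emph{partial lattice} is a family of lattices $(\cL_w)_{w\ne v}$ that is stable under the entries of $\Phi$ and under those of the above maps that act between vertices other than $v$. By the formula for $\Phi'$, the modules $X$ and $X'$ have the same partial lattices. The extensions of a partial lattice to a lattice of $X$ are given by
\[
 \pi(\cL_\oplus)\subset\cL_v\subset\iota^{-1}(\cL_\oplus).
\]
We call the two extremes the \emph{minimal} and the \emph{maximal} extension. Partial submodules of a reduction and their extensions are described in the same way. If $q_v(0)=1$, we write $S_v$ for the simple module of class $e_v$.

\begin{lemma}\label{lem-factors}
Let $\cL\subset X$ and $\cL'\subset X'$ be lattices that agree away from $v$.
\begin{enumerate}
\item If $e_v$ is not integral, then $\cL$ and $\cL'$ determine each other, compatibly with inclusions. The submodules of their reductions correspond bijectively, with classes related by $s_v$.
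\item If $e_v$ is integral, then the composition factors of $\bar\cL$ and $\bar\cL'$ other than $S_v$ have the same classes $\sigma$, counted with multiplicity. Each of these satisfies $(\sigma|e_v)\le0$.
\end{enumerate}
\end{lemma}
\begin{proof}
In the first case $q_v-1$ is a unit. The projector $\iota\pi/(q_v-1)$ then splits $\cL_\oplus$, and likewise $Y_\oplus$ for every partial submodule $Y$. The two summands are the unique extensions.

In the second case $\bar\Phi=\bar\Phi'$, so the two reductions have the same partial submodules and the same partial composition factors. In a simple module $Y\ne S_v$ the map $\iota$ is injective and $\pi$ is surjective. Hence $\dim Y_v=\rk\iota\pi$ is determined by the part away from $v$. Moreover, $\pi\iota=0$ gives $2\dim Y_v\le\dim Y_\oplus$.
\end{proof}

\subsection{Admissibility}
\begin{definition}
A module $M$ over $\C$ is \emph{$\ell$-admissible} if $F_\ell(\dim M)=0$ and $F_\ell(\dim Y)\in\Z_{\le0}$ for all submodules $Y$. A lattice is $\ell$-admissible if its reduction is.
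\end{definition}

Let $M$ be $\ell$-admissible, and suppose that $\chi:=-\ell(e_v)$ is an integer. Put $\rho:=(\dim M|e_v)$, $k_1:=\dim\ker\iota$ and $k_2:=\dim\coker\pi$. Then $M$ has submodules of classes $k_1e_v$ and $\dim M-k_2e_v$, whence
\begin{equation}\label{eq-socle}
 k_1(k_1-\chi)\le0,\qquad k_2(k_2+\chi-\rho)\le0.
\end{equation}

\begin{proposition}\label{prop-transfer}
Let $\cL\subset X$ be $\ell$-admissible. If $q_v\neq1$ and $(\dim X|e_v)\ge0$, then $X'$ has an $(\ell\circ s_v)$-admissible lattice that agrees with $\cL$ away from $v$.
\end{proposition}
\begin{proof}
See Appendix~\ref{sec-appendix}.
\end{proof}

\section{The Lattice of Solutions}\label{sec-solutions}
We identify $\Sol(\lambda)$ with $\C^n$ through Cauchy data at a regular point. The monodromy matrices $g_0,\dots,g_p$ are then holomorphic in $\lambda$, and their product is $1$. Put $\zeta_{j,\nu}:=\exp(2\pi i\lambda_{j,\nu})$ and $\Pi_{j,\nu}:=\prod_{\mu\le\nu}(g_j-\zeta_{j,\mu})$.

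\subsection{The Fuchs Inequality}
In this subsection the pairs $(m_{j,\nu},\lambda_{j,\nu})$ at each $c_j$ may be listed in any order, with $\alpha$ and $\ell_\lambda$ changed accordingly. The order is \emph{ascending} if no $\lambda_{j,\nu'}-\lambda_{j,\nu}$ with $\nu<\nu'$ is a negative integer.

\begin{definition}
A \emph{flag} at $\lambda$ consists of subspaces $\Sol(\lambda)=W_{j,0}\supset\dots\supset W_{j,n_j}=0$ of dimensions $\alpha_{[j,\nu]}$ such that $(g_j-\zeta_{j,\nu})W_{j,\nu-1}\subset W_{j,\nu}$ and, near $c_j$,
\[
 W_{j,\nu}\subset\sum_{\mu>\nu}z^{\lambda_{j,\mu}}\C\{z\}[\log z].
\]
\end{definition}

A flag is a module of class $\alpha$ for the weight $\ell_\lambda$. The arrows towards the centre are the inclusions, and the reverse arrows are $\zeta_{j,\nu}^{-1}g_j-1$.

\begin{lemma}\label{lem-limit}
A limit of flags is a flag. In particular, flags exist at every $\lambda$.
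\end{lemma}
\begin{proof}
Only the last condition needs an argument. Take a convergent sequence of flags and convergent bases $f^{(k)}$ of $W_{j,\nu}^{(k)}$, written as row vectors. Write their monodromy matrices as $\exp(2\pi iL^{(k)})$ with $L^{(k)}\to L$, where each eigenvalue of $L$ is the least of the $\lambda_{j,\mu}$, $\mu>\nu$, in its class modulo $\Z$. For large $k$, the vector $f^{(k)}z^{-L^{(k)}}$ is single-valued and has no negative exponents. It is therefore holomorphic on a fixed disc, and so is its limit by the maximum principle.

Flags exist at general $\lambda$ by Theorem~\ref{thm-oshima}(1). The second claim follows because flag varieties are compact.
\end{proof}

\begin{lemma}\label{lem-fuchs}
If the order is ascending, every flag at $\lambda$ is $\ell_\lambda$-admissible.
\end{lemma}
\begin{proof}
Let $Y$ be a submodule of class $\sigma$, and put $t_{j,\nu}:=m_{j,\nu}(\sigma)$. A monodromy-stable space of solutions near $c_j$ has the exponent $b$ with multiplicity $k$ exactly when its leading terms $z^bf(\log z)$ run over the polynomials $f$ of degree less than $k$. The operator $g_j-\zeta_{j,\nu}$ lowers the degree of $f$ by one if $b\equiv\lambda_{j,\nu}$ modulo $\Z$, and preserves it otherwise.

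Hence the exponents of $Y_{[j,\nu-1]}$ are those of $Y_{[j,\nu]}$ together with $t_{j,\nu}$ pairwise distinct elements of $\lambda_{j,\nu}+\Z$. As the order is ascending, these lie in $\lambda_{j,\nu}+\Z_{\ge0}$. The sum of the exponents of $Y_0$ at $c_j$ thus exceeds $\sum_\nu\bigl(t_{j,\nu}\lambda_{j,\nu}+\binom{t_{j,\nu}}2\bigr)$ by a non-negative integer.

At every other point, the sum of the exponents is an integer that is at least $\binom{\sigma_0}2$. The Fuchs relation for the equation with solution space $Y_0$ now gives
\[
 \sum_{j,\nu}\Bigl(t_{j,\nu}\lambda_{j,\nu}+\binom{t_{j,\nu}}2\Bigr)-(p-1)\binom{\sigma_0}2\in\Z_{\le0}.
\]
By \eqref{eq-form}, the left-hand side is $F_{\ell_\lambda}(\sigma)$.
\end{proof}

\subsection{Orders of Vanishing}
We return to the original order. A module is \emph{strict} if it has no non-zero submodule or quotient supported on the legs. Equivalently, the arrows towards the centre are injective and the reverse arrows are surjective (cf.\ \cite[Section~8]{CBS06}). A strict module is determined by the $g_j$, and its space at $[j,\nu]$ is $\im\Pi_{j,\nu}$.

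Call $\lambda$ \emph{regular} if the order is ascending and $\rk\Pi_{j,\nu}=\alpha_{[j,\nu]}$ for all $j,\nu$. This holds if no two exponents $\lambda_{j,\nu}$ at the same point differ by an integer.

\begin{proposition}\label{prop-solutions}
Suppose that all but countably many points of the line $\lambda+u\xi$ are regular. Then the strict module $X$ over $K$ defined by the $g_j(\lambda+u\xi)$ has class $\alpha$, and it has an $\ell_\lambda$-admissible lattice with centre $\cO^n$.
\end{proposition}
\begin{proof}
The first claim is immediate. Sort the exponents at each $c_j$ by increasing real part at $u=0$, keeping the order of ties. Two exponents whose difference is an integer along the whole line keep their relative order. Hence, at all but countably many points of the line, the new $\Pi_{j,\nu}$ again have the ranks prescribed by the new $\alpha$. Their images are contained in any flag, so they form one.

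The lattice $(\cO^n\cap\im\Pi_{j,\nu})$ reduces to the limit of these flags. It is admissible by Lemmas~\ref{lem-limit} and~\ref{lem-fuchs}.

Now restore the original order by exchanging adjacent pairs that are out of that order. Each exchange is the reflection at a leg vertex $v$ with $q_v\ne1$. It preserves strictness and the $g_j$, and \eqref{eq-form} shows that $(\dim X|e_v)\ge0$ before the exchange. Proposition~\ref{prop-transfer} applies at each step and leaves the centre unchanged.
\end{proof}

Let $H$ be a wall and $\lambda\in H$ a general point. Choose a direction $\xi$ for which $\ell_{\lambda+u\xi}(\sigma)$ is non-constant whenever $\sigma\notin\Z\alpha$. The operator $R(\epsilon,\lambda+u\xi)$ identifies the modules $X$ for $\lambda$ and $\lambda+\epsilon$. Proposition~\ref{prop-solutions} thus gives two lattices $\cL,\widetilde\cL\subset X$, admissible for $\ell_\lambda$ and $\ell_{\lambda+\epsilon}$, respectively.

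\begin{lemma}\label{lem-order}
Every irreducible factor of $c_\m(\epsilon;\lambda)$ defines a wall, and
\[
 \ord_Hc_\m(\epsilon;\lambda)=d(\cL_0,\widetilde\cL_0).
\]
\end{lemma}
\begin{proof}
On Cauchy data, the two shift operators act by matrices $T_+,T_-$ that are polynomial in $\lambda$, and $T_-T_+=c_\m$. A non-zero operator of order less than $n$ cannot annihilate $\Sol(\lambda)$, so neither matrix vanishes on a hypersurface. Where both are non-zero and the monodromy is irreducible, both are invertible. With Theorem~\ref{thm-oshima}(2) this proves the first claim. The second holds because $T_+$ and $c_\m T_+^{-1}$ are matrices over $\cO$ that are not divisible by $u$.
\end{proof}

\section{Multiplicities}\label{sec-mult}
We keep $H,\lambda,\xi$ and $X$. The integral vectors form a lattice of rank two, and $q_v-1$ is a uniformiser whenever $e_v\ne\alpha$ is integral. Both properties are inherited by the reflection $X'$ at the first vertex $v=v_1$ of a descent. In the next two subsections we may therefore argue by induction along the descent, without assuming that the partitions decrease. Primes refer to $X'$.

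Let $N$ be the number of integral roots of the descent. For $r\ge1$ define $[0]=0$, $[1]=1$ and $[k+1]+[k-1]=r[k]$ for $k\in\Z$.

\subsection{Composition Factors}
\begin{lemma}\label{lem-chain}
If $N=0$, the reductions of $X$ are simple. If $N\ge1$, there are positive real roots $\gamma_0,\gamma_1$ with $r:=-(\gamma_0|\gamma_1)\ge1$ and the following properties, where
\[
 \beta_k:=[k+1]\gamma_0+[k]\gamma_1.
\]
The integral roots of the descent are $\beta_0,\dots,\beta_{N-1}$, in this order, and $\alpha=\beta_N$. Every composition factor of a reduction has class $\gamma_0$ or $\gamma_1$. If $r=1$, then $N=1$.
\end{lemma}
\begin{proof}
If $e_v$ is not integral, apply Lemma~\ref{lem-factors}(1). Let $e_v$ be integral. If $N=1$, Lemma~\ref{lem-factors}(2) gives the claim with $\gamma_0=e_v$ and $\gamma_1=\alpha'$.

Let $N\ge2$. Three positive real roots in a plane cannot have pairwise non-positive pairings, since one of them is a non-negative combination of the other two. So $e_v\in\{\gamma_0',\gamma_1'\}$ by Lemma~\ref{lem-factors}(2). We have $(\alpha'|e_v)<0$ and $(\alpha'|\gamma_0')=[N]-[N-2]>0$, whence $e_v=\gamma_1'$. This excludes $r=1$, for which $(\alpha'|\gamma_1')=1$. Put $\gamma_0:=e_v$ and $\gamma_1:=\gamma_0'$. Then $s_v\beta_k'=\beta_{k+1}$, and the claim follows.
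\end{proof}

Let $N\ge1$, and let $\ell$ be a weight that is compatible with $q$ and has $\ell(\alpha)=-1$. Put $\chi_k:=-\ell(\beta_k)$ for $k\in\Z$, and $s:=\chi_{N-1}$. The recurrence for $[k]$ and the equality $(\beta_{N-1}|\alpha)=r$ give
\begin{equation}\label{eq-chi}
\begin{gathered}
 \chi_{N-k}=s[k]-[k-1],\qquad \chi_{N+k}=(r-s)[k]-[k-1],\\
 \chi_{N-k}+\chi_{N+k}=[k+1]-[k-1]=(\beta_{N-k}|\alpha).
\end{gathered}
\end{equation}

\begin{definition}
The weight $\ell$ is \emph{low} if $s\le0$, \emph{high} if $s\ge r$, and \emph{critical} if $0<s<r$. We use the same words for $\ell$-admissible lattices.
\end{definition}

By \eqref{eq-chi}, for each $0\le k<N$ these three cases amount to $\chi_k\le0$, $\chi_k\ge(\beta_k|\alpha)$ and $0<\chi_k<(\beta_k|\alpha)$, respectively. In the critical case $\chi_k>0$ for all $k\in\Z$.

\subsection{Distances}
\begin{proposition}\label{prop-extreme}
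For $N\ge1$ there are lattices $u\cE^+\subset\cE^-\subset\cE^+$ such that
\begin{enumerate}
\item $\cE^+/\cE^-$ has class $[N+1]\gamma_0$, and $\cE^-/u\cE^+$ has class $[N]\gamma_1$;
\item every low lattice is homothetic to $\cE^+$, and every high lattice to $\cE^-$;
\item every lattice $\cL$ satisfies $d(\cL,\cE^\pm)\le N$.
\end{enumerate}
\end{proposition}
\begin{proof}
By Lemma~\ref{lem-factors}(1) we may assume that $e_v=\gamma_0$. If $N=1$, all lattices of $X'$ are homothetic, and we let $\cP$ be the part of one of them away from $v$. If $N\ge2$, then $\cE'^-$ and $u\cE'^+$ agree away from $v$ because $\gamma_1'=e_v$, and we let $\cP$ be this common part. Let $\cE^-$ and $\cE^+$ be the minimal and maximal extensions of $\cP$ to $X$.

Since $\pi\iota$ is a uniformiser, $u\cE^+\subset\cE^-$. The quotient $\cE^+/\cE^-$ has length $\alpha_v-\rk\overline{\iota\pi}$. By \eqref{eq-reflection}, the corresponding length for $X'$ is $\alpha'_v-\rk\overline{\iota\pi}$. The latter is at most $[N-1]$, the multiplicity of $S_v$ in a reduction of $X'$, and at least $[N-1]$ by the choice of $\cP$. As $\alpha_v-\alpha_v'=[N+1]-[N-1]$, we obtain (1).

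By Proposition~\ref{prop-transfer} and induction, a low or high lattice is homothetic to an extension of $\cP$. By \eqref{eq-socle}, we have $k_1=0$ in the low case and $k_2=0$ in the high case. So the extension is maximal or minimal, respectively. This is (2).

The part of any $\cL$ away from $v$ extends to a lattice of $X'$. By induction it lies between $u^{N-1}\cP$ and $\cP$ after scaling. Hence $u^{N-1}\cE^-\subset\cL\subset\cE^+$, which gives (3).
\end{proof}

From now on we read the index of $\gamma_k$ modulo $2$, and put $\omega_k:=\sum_{0\le j<k}\chi_j\gamma_j$. By \eqref{eq-chi}, the sum for $\omega_{2N+1}$ telescopes to $\alpha$. Induction on $k$ shows that
\begin{equation}\label{eq-stairs}
 F_\ell(\omega_k+\tau)=F_{\ell_k}(\tau),\qquad
 \ell_k(\gamma_k)=-\chi_k,\qquad \ell_k(\gamma_{k-1})=\chi_{k-1}
\end{equation}
for all $\tau\in Q$, where $\ell_k:=\ell+(\omega_k|\cdot)$. Indeed, the case $k=0$ follows from $\beta_{-1}=-\gamma_1$. The inductive step uses $F_{\ell_k}(\chi_k\gamma_k)=0$ and $\chi_{k-1}-r\chi_k=-\chi_{k+1}$.

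\begin{proposition}\label{prop-critical}
Let $\cL$ be a critical lattice.
\begin{enumerate}
\item No non-zero submodule or quotient of $\bar\cL$ has class in $\Z\gamma_1$.
\item We have $d(\cL,\cE^\pm)=N$, and $\bar\cL$ has a filtration by submodules of classes $\omega_0,\dots,\omega_{2N+1}$.
\item Let $\widetilde\cL$ be a second critical lattice, with parameter $\widetilde s$. Then $d(\cL,\widetilde\cL)\le2N$. This distance is not $0$ if $s\ne\widetilde s$, and it is not $1$ if $s=\widetilde s$.
\end{enumerate}
\end{proposition}
\begin{proof}
For $t>0$, both $F_\ell(t\gamma_1)=t^2+t\chi_{-1}$ and $F_\ell(\alpha-t\gamma_1)=t^2+t\chi_{2N+1}$ are positive. This proves (1).

Let $\cE=\cE^\pm$ and $d=d(\cL,\cE)$, and scale so that $u^d\cE\subset\cL\subset\cE$. As in Jantzen's construction \cite{Jan79}, filter $\bar\cL$ by the images of $\cL\cap u^i\cE$. The layers $J_0,\dots,J_d$ are subquotients of $\bar\cE$. By Proposition~\ref{prop-extreme}(1), each layer has a two-step filtration with classes in $\Z\gamma_0$ and $\Z\gamma_1$, always in the same order. One of the two outermost steps of the refined filtration has class in $\Z\gamma_1$, and it vanishes by (1). We are left with
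\[
 0=Y_0\subset Y_1\subset\dots\subset Y_{2d+1}=\bar\cL,\qquad \dim(Y_{k+1}/Y_k)\in\Z\gamma_k.
\]
Thus $\dim Y_k=\omega_k-t_k\gamma_{k-1}-t_{k-1}\gamma_k$ for $k\ge1$, with integers $t_k$ and $t_0=0$. By \eqref{eq-stairs} and admissibility,
\[
 t_k^2+t_{k-1}^2-rt_kt_{k-1}-t_k\chi_{k-1}+t_{k-1}\chi_k\le0.
\]
If $t_{k-1}\ge0\ge t_k$, this forces $t_{k-1}=t_k=0$. Consequently all $t_k$ are non-negative, and $t_{k-1}>0$ implies $t_k>0$. In particular $\omega_{2d+1}\ge\alpha=\omega_{2N+1}$, so that $d\ge N$. By Proposition~\ref{prop-extreme}(3) we have $d=N$. Then $t_{2N+1}=0$, so all $t_k$ vanish. This proves (2).

The bound in (3) is the triangle inequality. If $s>\widetilde s$, then $\chi_0>\widetilde\chi_0$, and the reduction of $\widetilde\cL$ has no submodule of class $\omega_1=\chi_0\gamma_0$. So the lattices are not homothetic.

Let $s=\widetilde s$, and place both lattices between $u^N\cE^+$ and $\cE^+$. The class $\dim(\cE^+/\cL)=\sum i\dim J_i$ is determined by the $\omega_k$, so it equals $\dim(\cE^+/\widetilde\cL)$. If $u\cL\subsetneq u^k\widetilde\cL\subsetneq\cL$, then $\cL/u^k\widetilde\cL$ would have class $k\alpha$. This does not lie strictly between $0$ and $\alpha$.
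\end{proof}

\subsection{The Product Formula}
The partitions are now decreasing again.

\begin{lemma}\label{lem-resonant}
The root $\gamma_0$ is not supported on the legs. The root $\gamma_1$ is supported on the legs if and only if $H$ is resonant. In that case, $\ell_\lambda(\gamma_1)$ is the only difference $\lambda_{j,\nu'}-\lambda_{j,\nu}$ with $\nu<\nu'$ that is a constant integer on $H$.
\end{lemma}
\begin{proof}
By \eqref{eq-form}, positive vectors supported on the legs have non-positive pairing with $\alpha$, whereas $(\gamma_0|\alpha)>0$. The positive roots on the legs are the vectors $\kappa=e_{[j,\nu]}+\dots+e_{[j,\nu'-1]}$, and $\ell_\lambda(\kappa)=\lambda_{j,\nu'}-\lambda_{j,\nu}$. At most one of them lies in the plane of integral vectors, since that plane contains $\alpha$.

Suppose that $\kappa$ is integral and $\kappa\ne\gamma_1$. Then the composition factors of classes $\gamma_0$ and $\gamma_1$ are strict. For them, $m_{j,\nu}(\gamma_k)$ and $m_{j,\nu'}(\gamma_k)$ count the Jordan blocks of $g_j$ with eigenvalue $\zeta_{j,\nu}$ that have size at least $1$ and at least $2$, respectively. Hence $(\gamma_k|\kappa)\le0$ for $k=0,1$. This is impossible, as in the proof of Lemma~\ref{lem-chain}.
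\end{proof}

\begin{theorem}\label{thm-formula}
For every rigid $\m$ and every shift $\epsilon$,
\[
 c_\m(\epsilon;\lambda)=\frac{B(\epsilon;\lambda)\,D(\lambda)\,D(\lambda+\epsilon)}{G(\epsilon;\lambda)},
\]
where $D$ is given by \eqref{eq-D} and $G$ divides $\gcd\bigl(D(\lambda),D(\lambda+\epsilon)\bigr)^2$. In particular, $G=1$ if $|\epsilon(\beta)|\ge(\beta|\alpha)-1$ for all $\beta\in\Delta(\m)$.

Let $f$ be a common linear factor of $D(\lambda)$ and $D(\lambda+\epsilon)$. If $f(\lambda+\epsilon)\ne f(\lambda)$, then $f$ divides $c_\m$. If $f(\lambda+\epsilon)=f(\lambda)$ and $f$ divides $c_\m$, then so does $f^2$.
\end{theorem}
\begin{proof}
We compare orders along a wall $H$, using Lemma~\ref{lem-order}. The order of $D(\lambda)$ is $N$ if $\ell_\lambda$ is critical and $0$ otherwise, and likewise for $D(\lambda+\epsilon)$. The wall is crossed if and only if one of the two weights is low and the other is high.

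Consider the non-zero homomorphisms, in both directions, between the reductions of $\cL$ and $\widetilde\cL$ that come from inclusions. If neither image is supported on the legs, then $d(\cL_0,\widetilde\cL_0)=d(\cL,\widetilde\cL)$. By Lemma~\ref{lem-resonant} and Proposition~\ref{prop-critical}(1), this applies if $H$ is not resonant or if one of the weights is critical.

Propositions~\ref{prop-extreme} and~\ref{prop-critical} now give the order of $c_\m$ in each case.
\begin{itemize}
\item If both weights are low or both are high, it is $0$.
\item If one is low and the other is high, it is $1$ for non-resonant $H$. For resonant $H$ it is $0$, since $\cE^-$ and $u\cE^+$ then have the same centre.
\item If exactly one is critical, it is $N$.
\item If both are critical, it obeys the bounds of Proposition~\ref{prop-critical}(3).
\end{itemize}
The last case requires $|\epsilon(\beta_{N-1})|=|s-\widetilde s|\le r-2$. All claims follow.
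\end{proof}

\section{Shifts Along a Wall}\label{sec-parallel}
Assume that some step of the descent has $r_t\ge2$. Take the last such $t$, and put $v:=v_t$ and $r:=r_t$. The pairing $(\alpha^t|e_v)=-r$ persists through the subsequent steps, and $v$ cannot recur, until a neighbour of $v$ occurs. One does occur, since $(e_0|e_v)\ge-1$. After commuting $s_v$ past the intermediate reflections, which does not change $\Delta(\m)$, we may assume that $i:=v_{t+1}$ is adjacent to $v$.

Put $w:=s_{v_1}\cdots s_{v_{t-1}}$ and $\theta:=\alpha^{t+1}$. Then
\[
 w^{-1}\alpha=\theta+e_i+re_v,\qquad(\theta|e_i)=-1,\qquad(\theta|e_v)=1-r.
\]

\begin{lemma}\label{lem-shift}
The vectors $e_v,e_i,\theta$ are linearly independent, and there is a shift $\epsilon$ with
\begin{equation}\label{eq-shift}
 \epsilon(we_v)=0,\qquad 1\le\epsilon(we_i)\le r-1.
\end{equation}
\end{lemma}
\begin{proof}
The graph has no triangle, so $\theta$ is not a simple root. Hence the descent has a further vertex $y=v_{t+2}$, and $(\theta|e_y)=1$. We have $y\ne v,i$ and $\theta_y>0$, which proves the independence.

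Let $g$ be the greatest common divisor of the coefficients of $\theta$ away from $v$ and $i$, and let $k:=\min(2,r-1)$. It suffices to show that $g$ divides $k(\theta_i+1)$. For then there is an additive map $Q\to\Z$ with the values $0,k,-k$ on $e_v,e_i,\theta$, and we compose it with $w^{-1}$.

The vertex $y$ is adjacent to at most one of $v$ and $i$. Reducing $(\theta|e_y)=1$ modulo $g$ therefore gives $g=1$, or $\theta_i\equiv-1$, or $\theta_v\equiv-1$. The first two cases are clear. In the third, the values of $(\theta|e_i)$ and $(\theta|e_v)$ give $2(\theta_i+1)\equiv0$ and $\theta_i+1\equiv r-2$. The first congruence settles $r\ge3$, and the second settles $r=2$.
\end{proof}

\begin{proposition}\label{prop-parallel}
If $\epsilon$ satisfies \eqref{eq-shift}, then $(\ell_\lambda(we_v)+1)^2$ divides $c_\m(\epsilon;\lambda)$.
\end{proposition}
\begin{proof}
Let $H$ be the wall $\ell_\lambda(we_v)=-1$. The later roots of the descent have pairing $1$ with $\alpha$, so by Lemma~\ref{lem-chain} none of them is integral on $H$. Thus $we_v=\beta_{N-1}$, and both weights are critical with $s=1$. By Theorem~\ref{thm-formula} it suffices to show that $c_\m$ vanishes on $H$. Suppose that it does not.

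\emph{Step 1: a line inside the wall.} At a general point of $H$, the reduction of the lattice of solutions is strict by Proposition~\ref{prop-critical}(1) and Lemma~\ref{lem-resonant}. The order is ascending there because $\ell_\lambda(\gamma_1)=\chi_{-1}>0$. So general points of $H$ are regular.

Choose $\lambda\in H$ general subject to $\ell_\lambda(we_i)=0$, and a general line in $H$ through $\lambda$. The integral vectors at $\lambda$ form a lattice of rank three. Since $c_\m$ is not zero on the line, the shift operator identifies the strict modules over $K$ for this line and for its translate by $\epsilon$. By Proposition~\ref{prop-solutions} we obtain one module $X$ with two lattices, admissible for $\ell_\lambda$ and $\ell_{\lambda+\epsilon}$.

By Proposition~\ref{prop-critical}(2), the fibres of $X$ at all but countably many small $u$ have filtrations with classes $\omega_k$. The projective $K$-variety of such filtrations of $X$ is therefore non-empty. After adjoining a root of $u$ to $\cO$, we have a filtration $X^0\subset\dots\subset X^{2N+1}=X$ with these classes.

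\emph{Step 2: descent.} We carry $X$, its filtration and both lattices through the first $t-1$ steps of the descent. Consider the step at a vertex $y$. If $q_y\ne1$, we reflect and apply Proposition~\ref{prop-transfer} to both lattices.

If $q_y=1$, then $e_y=\gamma_0$ for the current data. We replace $X$ by $X^{2N}/X^1$, with the induced filtration and lattices. By \eqref{eq-chi}, this applies $s_y$ to the class. By \eqref{eq-stairs}, admissibility for a weight $\ell$ becomes admissibility for $\ell_1=\ell\circ s_y$. This holds for both weights, as they have the same $\chi_k$. The new filtration has the classes $\omega_k$ that belong to $N-1$.

In the end we have $N=1$, $\gamma_0=e_v$, $\gamma_1=\theta+e_i$ and $\chi_0=\chi_1=1$. Let $M$ and $\widetilde M$ be the reductions of the two lattices induced on $X^2$. They have class $e_v+e_i+\theta$, they are submodules of admissible modules, and there is a non-zero homomorphism $M\to\widetilde M$.

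\emph{Step 3: composition factors.} Apply Lemma~\ref{lem-factors} to $X^2/X^1$ along the descent $v_{t+1},\dots,v_L$. Each of these steps has pairing $1$ and parameter different from $1$ in $K$, and the first is integral at $\lambda$.

Suppose that at least two steps are integral, and follow the descent backwards. The first integral step that we meet produces two composition factors, whose classes $\sigma,\sigma'$ are real roots with $(\sigma|\sigma')=-1$. Non-integral steps preserve this description. At the next integral vertex $y$ we have $(\sigma+\sigma'|e_y)=-1$, so $e_y\ne\sigma,\sigma'$. By Lemma~\ref{lem-factors}(2), the pairings of $e_y$ with $\sigma$ and $\sigma'$ are $0$ and $-1$ in some order.

The three vectors thus span a lattice of type $A_3$, and the lattice of integral vectors is positive definite. But it contains an image under reflections of $e_v+e_i+\theta$, which has norm $4-2r\le0$. This contradiction shows that only the first step is integral. Hence the composition factors of both $M$ and $\widetilde M$ have the classes $e_v,e_i,\theta$.

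\emph{Step 4: the inequalities.} The two weights now take the values $-1,h,r-1-h$ on $e_v,e_i,\theta$. Here $h=0$ for $M$, and $1\le h\le r-1$ for $\widetilde M$. We compute
\[
\begin{array}{c|cccccc}
 \sigma&e_v&e_i&\theta&e_v+e_i&e_v+\theta&e_i+\theta\\\hline
 F_\ell(\sigma)&0&h+1&r-h&h&1-h&r
\end{array}
\]
So a proper non-zero submodule of $M$ has class $e_v$ or $e_v+e_i$, and one of $\widetilde M$ has class $e_v$ or $e_v+\theta$. The image of $M\to\widetilde M$ therefore contains the factor $S_v$. Then the kernel does not contain it, so the kernel is zero and $M\cong\widetilde M$. This is impossible, since their submodules of length two have different classes.
\end{proof}

\begin{theorem}\label{thm-class}
For a rigid spectral type $\m$, the following are equivalent:
\begin{enumerate}
\item $(\beta|\alpha)=1$ for all $\beta\in\Delta(\m)$;
\item $c_\m(\epsilon;\lambda)$ is square free for every shift $\epsilon$;
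\item for every shift $\epsilon$, no linear factor $f$ of $c_\m(\epsilon;\lambda)$ satisfies $f(\lambda+\epsilon)=f(\lambda)$.
\end{enumerate}
If they hold, then, with $(a)_k=a(a+1)\cdots(a+k-1)$,
\[
 c_\m(\epsilon;\lambda)=\prod_{\beta\in\Delta(\m)}\bigl(\ell_\lambda(\beta)+1+\min(0,\epsilon(\beta))\bigr)_{|\epsilon(\beta)|}.
\]
\end{theorem}
\begin{proof}
Assume (1). Then $D=1$, and every wall has $r=N=1$. No wall is resonant, because $(\gamma_1|\alpha)=1$ prevents $\gamma_1$ from being supported on the legs. By Theorem~\ref{thm-formula} we have $c_\m=B$, which is the stated product. It is square free, and no crossed wall is preserved by $\epsilon$.

If (1) fails, Lemma~\ref{lem-shift} and Proposition~\ref{prop-parallel} provide a single shift that violates both (2) and (3).
\end{proof}

\section{Examples}\label{sec-examples}
\begin{example}
The Jordan--Pochhammer equation of type $21,21,21,21$ is solved by the integrals $\int\phi(t)(x-t)^{\mu-1}dt$, where $\phi(t)=\prod_{j=1}^3(t-c_j)^{a_j}$. Put $a:=a_1+a_2+a_3$. The exponents are
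\[
 (\lambda_{0,1},\lambda_{0,2})=(1-\mu,-a-\mu),\qquad(\lambda_{j,1},\lambda_{j,2})=(0,a_j+\mu)\quad(j=1,2,3).
\]
The set $\Delta(\m)$ consists of $e_0$, with pairing $2$, and of the four roots $e_0+e_{[j,1]}$, with pairing $1$. The weight $\ell_\lambda$ takes the values $-\mu$, $-a-\mu-1$, $a_1$, $a_2$, $a_3$ on them, and $D=1-\mu$.

The shift $a_1\mapsto a_1+1$ satisfies \eqref{eq-shift}. Theorem~\ref{thm-formula} and Proposition~\ref{prop-parallel} give
\[
 c_\m=(\mu-1)^2(a_1+1)(a+\mu+1),
\]
although $\mu$ is not shifted.

The vanishing at $\mu=1$ can also be seen directly. There the solutions $1$ and $\int^x\phi$ span an extension with class $[\phi\,dt]$ in twisted cohomology. After the shift, the class is $[(t-c_1)\phi\,dt]$. For general $a_j$ the two classes are linearly independent, so the two monodromy representations are not isomorphic.
\end{example}

\begin{example}
Let $\m$ consist of four copies of the partition $(k+1,k)$. Then $\alpha=e_0+k\delta$, where $\delta=2e_0+\sum_je_{[j,1]}$. A descent is obtained by reflecting alternately at the centre and at all four legs. The roots with pairing greater than $1$ are $e_0+j\delta$ for $0\le j<k$. Each has pairing $2$, and $\ell_\lambda(e_0+j\delta)+1=(j-k)\ell_\lambda(\delta)$. So $D$ is a multiple of $\ell_\lambda(\delta)^k$, and every shift with $\epsilon(\delta)\ne0$ has
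\[
 c_\m(\epsilon;\lambda)=B(\epsilon;\lambda)\,\ell_\lambda(\delta)^k\bigl(\ell_\lambda(\delta)+\epsilon(\delta)\bigr)^k.
\]
\end{example}

\appendix
\section{Reflecting Admissible Lattices}\label{sec-appendix}
\begin{proof}[Proof of Proposition~\ref{prop-transfer}]
If $e_v$ is not integral, the claim follows from Lemma~\ref{lem-factors}(1). So let $\chi=-\ell(e_v)$ be an integer, and let $\rho=(\dim X|e_v)\ge0$. We make no assumption on the valuation of $q_v-1$.

Let $A,A'\subset\bar\cL_\oplus$ be the reductions of $\cL_\oplus\cap\im\iota$ and $\cL_\oplus\cap\ker\pi$. Their dimensions are $\dim X_v$ and $\dim X_v'=\dim X_v-\rho$. Take any extension $\cL'$ to $X'$ of the part of $\cL$ away from $v$. By \eqref{eq-reflection}, the map $\Psi:=\bar\iota\bar\pi$ equals $\bar\iota'\bar\pi'$, and
\[
 \im\Psi\subset\im\bar\iota\subset A\subset\ker\bar\pi',\qquad
 \im\Psi\subset\im\bar\iota'\subset A'\subset\ker\bar\pi.
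\]
Put $b:=\dim A'-\rk\Psi\ge0$.

Fix a partial submodule, let $Y$ be its part in $\bar\cL_\oplus$, and put $d:=\dim Y$. Complete its class by the coefficient $y$ at $v$, and let $f(y)$ be the resulting value of $F_\ell$. Then
\[
 f(y)=y^2-(d+\chi)y+\text{const},
\]
so $f$ is convex and invariant under $y\mapsto d+\chi-y$. By admissibility, $f$ is a non-positive integer at
\[
 y_-:=\dim\bar\pi(Y)\le d-\dim(Y\cap A')\quad\text{and}\quad
 y_+:=\dim\bar\iota^{-1}(Y)\ge\dim(Y\cap A).
\]
The second inequality holds because $\im\bar\iota$ has codimension $\dim\ker\bar\iota$ in $A$.

Consider an extension of the partial submodule to $\bar\cL'$, of dimension $y'$ at $v$. On its class, $F_{\ell\circ s_v}$ takes the value $f(d-y')$, and
\begin{equation}\label{eq-range}
 d-\dim\ker\bar\iota'-\dim(Y\cap\im\bar\iota')\le d-y'\le\dim(Y\cap\ker\bar\pi').
\end{equation}
We choose $\cL'$, independently of $Y$, such that $f\le0$ on this range.

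If $b=0$, any $\cL'$ will do. Indeed, $\bar\iota'$ is then injective with image $A'$, and $\ker\bar\pi'=A$. So the range \eqref{eq-range} lies in $[y_-,y_+]$.

Let $b>0$, and recall $k_1=\dim\ker\bar\iota$ and $k_2=\dim\coker\bar\pi$. Sylvester's rank inequality gives $k_1+k_2\ge\rho+b$. If both were positive, \eqref{eq-socle} would give $k_1+k_2\le\rho$. So exactly one of them vanishes.

If $k_1=0$, then $y_+=\dim(Y\cap A)$, and \eqref{eq-socle} gives $\chi\le\rho-k_2\le-b$. Take $\cL'$ minimal. Then $\ker\bar\pi'=A$, $\im\bar\iota'=\im\Psi\subset A$ and $\dim\ker\bar\iota'=b$. So the range \eqref{eq-range} lies in $[d+\chi-y_+,y_+]$.

If $k_2=0$, then $y_-=d-\dim(Y\cap A')$, and \eqref{eq-socle} gives $\chi\ge k_1\ge\rho+b$. Take $\cL'$ maximal. Then $\bar\iota'$ is injective with image $A'$, and $\ker\bar\pi'=\ker\Psi$ contains $A'$ with codimension $\rho+b$. So the range \eqref{eq-range} lies in $[y_-,d+\chi-y_-]$.

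In each case $f\le0$ at both ends of the interval, and hence on all of it.
\end{proof}

\end{document}
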